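# A short proof of the twisted trace Paley–Wiener and density theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the main theorem of Henniart and Lemaire: the twisted Fourier transform of a reductive $p$-adic group identifies the twisted cocenter with the space of good linear forms. Both surjectivity and injectivity are proved, for any automorphism, any character and any characteristic. The main new step is an algebraic lemma: a linear form that is locally constant on a family of modules is a trace on that family. An elementary computation of constant terms reduces the Paley–Wiener theorem to this case.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a non-archimedean local field of any characteristic, with uniformizer $\varpi$ and residue field of order $q$. Let $G$ be the group of $F$-points of a connected reductive group. Let $\theta$ be an $F$-automorphism of any order, and $\omega$ a smooth character of $G$, not necessarily unitary. Put
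$$\tilde G=(G\times\mathbb C^\times)\rtimes\langle t\rangle,\qquad tgt^{-1}=\omega(g)^{-1}\theta(g),$$
where $t$ has infinite order and $\mathbb C^\times$ is discrete and central. The twisted space is $G^\natural=Gt$. Conjugation on $G^\natural$, and the action of $\tilde G$ on the algebraic group, are computed modulo $\mathbb C^\times$.

The $\omega$-representations of [HL1] are the smooth representations of $\tilde G$ on which $\mathbb C^\times$ acts by scalar multiplication. Below, *representation* means one of these that has finite length over $G$.

Let $\mathcal H$ be the Hecke algebra of $G$, and $e_J$ the idempotent of a compact open subgroup $J$. The crossed product $\tilde{\mathcal H}=\bigoplus_k\mathcal Ht^k$ contains $\mathcal H^\natural=\mathcal Ht=C_c^\infty(G^\natural)$. The *twisted cocenter* is
$$\mathcal C(G)=\mathcal H^\natural/[\mathcal H^\natural,\mathcal H].$$
It is also the space of $G$-coinvariants for the action
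$$\phi^g=g^{-1}\phi g,\qquad \phi^g(\gamma)=\omega(g)^{-1}\phi(g\gamma g^{-1}).$$
Indeed, $[\phi,f]=\int f(g)[\phi,g]\,dg$, and $[\phi,g]=[\phi,ge_J]$ for small $J$.

A *parabolic* will be a parabolic subgroup $P=MU$, with a chosen Levi factor, such that the set $M^\natural$ of elements of $G^\natural$ normalizing $P$ and $M$ is nonempty. These correspond to the conjugates of the standard parabolic subspaces of [HL1]. The set $M^\natural$ is a twisted space under $M$, with associated group $\tilde M\subset\tilde G$, and $\omega$ is trivial on $U$. Let $i_P$ be induction from $\tilde MU$ to $\tilde G$, normalized using $\delta_P(m)=|\det(\operatorname{Ad}m\mid\mathfrak u)|$.

Let $M^1$ be the subgroup generated by the compact subgroups of $M$. Let $X(M)$ be the diagonalizable group of characters of $\tilde M/M^1\mathbb C^\times$. A *family* is a collection
$$\{i_P(\psi\Sigma)\}_{\psi\in X(M)},\qquad \Sigma\text{ irreducible over }M.$$
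The case $P=G$ is allowed.

A *form* is a complex function $\Phi$ on representations that is additive in exact sequences and is multiplied by $c$ when the action of $t$ is multiplied by $c$. It vanishes on representations induced from $G\mathbb C^\times\langle t^k\rangle$ with $k>1$, since rescaling $t$ by a $k$-th root of unity preserves their isomorphism class. Thus forms are exactly the elements of $\mathcal G_{\mathbb C}(G^\natural,\omega)^*$ in [HL1]. By Clifford theory, they are determined by their values on $G$-irreducible representations.

A form has *level $J$* if it vanishes on every $\Pi$ with $\Pi^J=0$. It is *good* if it has some level and is a regular function of $\psi$ on every family. For $\phi\in\mathcal H^\natural$, put $\Phi_\phi(\Pi)=\operatorname{tr}\Pi(\phi)$.

**Theorem** ([HL1, §3.1]). *The map $\phi\mapsto\Phi_\phi$ is an isomorphism from $\mathcal C(G)$ onto the space of good forms.*

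### 1.2. Earlier work

Surjectivity is the trace Paley–Wiener theorem. It is due to Bernstein–Deligne–Kazhdan [BDK] in the untwisted case, to Rogawski [R] for $\theta$ of finite order and $\omega=1$, and to Henniart–Lemaire [HL1] in general. Their method has two main parts:

- A reduction to discrete forms by a projector. This uses Jacquet functors, the geometric lemma and Casselman's character computation.
- A finiteness theorem for discrete representations. This uses the Langlands classification, unitarity and constructibility.

Ciubotaru–He [CH] gave another untwisted proof, which also covers modular coefficients. It keeps the projector. Its finiteness statement comes from He's form of Howe's conjecture [He1], which rests on minimal length elements in affine Weyl groups.

Injectivity is the density theorem. Kazhdan's proof [K] is global. Local proofs using Bernstein's dévissage appear in [Fl], [Da] and, for the general twisted case, [HL2]. Recently He [He2, §3.2] proved Lemma 1(a) below and used it to determine the kernel of the untwisted modular trace map. That paper quotes the Paley–Wiener theorem.

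### 1.3. What is new

The contribution is the proof. Lemma 1(b), which to my knowledge is new, replaces the projector and leads to a short proof of finiteness. None of the tools in the two items above is needed. Nor are Howe's conjecture, affine Weyl group combinatorics or dévissage.

The geometric ideas in §4 are classical: the parabolic attached to an element [De, Ca], and the resulting stratification [Cl, Da, He1]. Ciubotaru–He [CH] already derive finiteness from the fact that cuspidal classes are supported on compact elements. Kazhdan–Varshavsky [KV] give a geometric proof of the untwisted form of statement (I) in §5. We prove the versions we need.

### 1.4. What is assumed

We use the structure theory of reductive groups, elementary facts about smooth representations, and Bernstein's theorem for the untwisted group [BD]. It identifies the Bernstein centre $\mathfrak Z$ with the ring of regular functions on the variety of cuspidal supports, and gives the following.

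- **(B1)** Each point supports finitely many irreducible $G$-modules. Those with $J$-fixed vectors lie over finitely many components, whose coordinate ring we call $\mathfrak Z_J$. Conversely, for a given component, some $J$ has fixed vectors in all its irreducible modules.
- **(B2)** For any idempotent $e\in\mathcal H$, the $\mathfrak Z_J$-module $e_J\mathcal He$ is finite. In particular, $\dim\pi^J$ is bounded for irreducible $\pi$.
- **(B3)** Let $\sigma$ be an irreducible $M$-module and $\psi$ an unramified character. Then $\mathfrak Z$ acts on $i_P(\psi\sigma)$ through the cuspidal support of $\psi\sigma$. This point is independent of $P$, and the map sending $\psi$ to it is a finite morphism.

By (B1), having a level is equivalent to the finite support condition in [HL1].

## 2. The algebraic lemma

**Lemma 1.** *Let $R$ be a finitely generated commutative $\mathbb C$-algebra, and $B$ an $R$-algebra that is finite as an $R$-module.*

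(a) *A linear combination of idempotents of $B$ with trace zero on all simple modules lies in $[B,B]$.*

(b) *Let $Y$ be an affine variety, possibly disconnected, finite over $\operatorname{Spec}R$. Let $\mathcal V$ be a $B\otimes_R\mathcal O(Y)$-module, finite and projective over $\mathcal O(Y)$. Let $\Phi$ be an additive function on finite-dimensional $B$-modules such that $f(y)=\Phi(\mathcal V_y)$ is locally constant. Then some $b\in B$ satisfies $f(y)=\operatorname{tr}(b\mid\mathcal V_y)$ for all $y$.*

*Proof.* By Krull's intersection theorem, an element of a finite $R$-module $E$ is zero if it lies in $IE$ for every ideal $I$ of finite codimension. Fix such an $I$, and let $S_i$ be the simple modules of the finite-dimensional algebra $B/IB$. Lifting from its semisimple quotient gives idempotents $e_i$ with $\dim e_iS_j=\delta_{ij}$. Every idempotent of $B/IB$ is a sum of conjugates of the $e_i$.

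(a) In $B/IB$, the given element is congruent modulo commutators to some $\sum a_ie_i$. Its trace on $S_i$ is $a_i$, so $a_i=0$. Apply Krull's theorem to $B/[B,B]$.

(b) Let $b_I\in B$ lift $\sum\Phi(S_i)e_i$. Let $A$ be a local factor of the artinian ring $\mathcal O(Y)/I\mathcal O(Y)$, with closed point $y$. The trace of $e_i$ on $\mathcal V\otimes A$ is the rank of its image, a free $A$-module. This rank is the multiplicity of $S_i$ in $\mathcal V_y$. So the trace of $b_I$ on $\mathcal V\otimes A$ is the constant $f(y)$.

Since $f$ is locally constant, its image in $A$ is the same constant. Hence
$$f-\operatorname{tr}(b_I\mid\mathcal V)\in I\mathcal O(Y).$$
Apply Krull's theorem to the finite $R$-module $\mathcal O(Y)/\operatorname{tr}(B\mid\mathcal V)$. ∎

## 3. Removing the centre

This section constructs the algebra to which Lemma 1 applies. For an untwisted semisimple group it is just $e_J\mathcal He_J$.

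Let $Z$ be the centre of $G$, and put $N_0=\{tzt^{-1}z^{-1}:z\in Z\}$. This is a normal subgroup of $\tilde G$, and $Z$ is central modulo $N_0$.

**Lemma 2.** *For some $n\ge1$, there is $\zeta\in Gt^n$ that acts trivially on $G_{\rm ad}$ and is central modulo $N_0$.*

*Proof.* A power of $\theta$ acts on $G_{\rm ad}$ as an element of $G_{\rm ad}(F)$. The cokernel of $G_{\rm der}(F)\to G_{\rm ad}(F)$ has finite exponent, since it embeds in the flat $H^1$ of the finite centre of $G_{\rm der}$. So some $\zeta_1\in Gt^{n_1}$, with $n_1\geq1$, acts trivially on $G_{\rm ad}$, and hence on the algebraic group $G_{\rm der}$.

The commutators $[\zeta_1,x]$ lie in $Z\mathbb C^\times$. They therefore define a homomorphism $\kappa:\tilde G\to Z\mathbb C^\times/N_0$, trivial on $Z\mathbb C^\times\langle\zeta_1\rangle$. On $G_{\rm der}(F)$ it is given by a smooth character of $G$. It has finite order there, because $G$ is compactly generated and $G_{\rm der}(F)\subset G^1$. The quotient of $\tilde G$ by these two subgroups has finite exponent, so $\kappa$ has some finite order $j$. Take $\zeta=\zeta_1^j$. ∎

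The element $\zeta$ lies in every $\tilde M$, and $\operatorname{Ad}\zeta$ commutes with $\operatorname{Ad}G$. The eigenvalues of $\operatorname{Ad}\zeta$ have absolute value $1$: it is trivial on $\operatorname{Lie}G_{\rm der}$, and acts on the quotient through an automorphism of a cocharacter lattice. In particular, $\theta$ preserves Haar measure.

Let $\deg:\tilde G\to\Gamma=(G/G^1)_\theta\times\mathbb Z$ be the natural map, so that $X(G)=\operatorname{Hom}(\Gamma,\mathbb C^\times)$. It grades $\tilde{\mathcal H}$. A form is *homogeneous of degree $\lambda\in\Gamma$* if $\Phi(\chi\Pi)=\chi(\lambda)\Phi(\Pi)$ for all $\chi\in X(G)$. A nonzero homogeneous form has degree in $\deg G^\natural$.

The map $Z\to G/G^1$ has compact kernel and finite cokernel. Choose a free abelian subgroup $D\subset Z$ mapping isomorphically onto a subgroup of finite index in $(G/G^1)_\theta$. Put
$$N=N_0D\langle\zeta\rangle,\qquad Y(M)=\{\psi\in X(M):\psi|_N=1\}.$$
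The normal subgroup $N$ has the following properties.

- **(N1)** The degree identifies $N/N_0$ with a subgroup of finite index in $\Gamma$. Hence $Y(G)$ is finite and $X(M)=X(G)Y(M)$.
- **(N2)** For any compact open $J$, each element of $Z$ has a positive power in $(J\cap Z)\mathbb C^\times N$.
- **(N3)** Every $M$-irreducible $\Sigma$ has an $X(G)$-twist that is trivial on $N$, and the representation induced from that twist is also trivial on $N$. Indeed, $N$ acts on $\Sigma$ by a character of $N/N_0$, by Schur's lemma, and $\delta_P|_N=1$.

Define
$$\mathcal B=\tilde{\mathcal H}/\operatorname{span}\{(x-1)f:x\in N,\ f\in\tilde{\mathcal H}\},\qquad B_J=e_J\mathcal Be_J.$$
These algebras are graded by $\Gamma/\deg N$. The simple $B_J$-modules are the nonzero spaces $\Pi^J$, with $\Pi$ irreducible and trivial on $N$. Finite length over $G$ is automatic here, since $G\mathbb C^\times N$ has finite index in $\tilde G$.

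Lemma 1 applies to $B_J$. Take finitely many generators $z$ of $\mathfrak Z_J$, and let $R\subset\mathfrak Z$ be generated by the coefficients of the polynomials
$$\prod_{k=0}^{n-1}(T-t^kzt^{-k}).$$
Then $\mathfrak Z_J$ is finite over $R$. The ring $R$ acts centrally on $\mathcal B$, since $t^n\in GN$. Finally, $B_J$ is spanned by the $e_J\mathcal Ht^ke_J$ with $0\le k<n$, so it is finite over $R$ by (B2).

Call a form *rigid* on a family if $\psi\mapsto\Phi(i_P(\psi\Sigma))$ is invariant under the identity component $Y(M)^\circ$. This is automatic when $P=G$.

**Proposition 3.** *Let $\Phi$ be a homogeneous form of level $J$ that is rigid on each of finitely many families. Then some $\phi\in e_J\mathcal H^\natural e_J$ satisfies $\Phi_\phi=\Phi$ on those families.*

*Proof.* We may assume that $\Phi\ne0$; let $\lambda$ be its degree. Discard the families without $J$-fixed vectors. By (N3), choose each $\Sigma$ trivial on $N$.

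The spaces $i_P(\psi\Sigma)^J$, for $\psi\in Y(M)$, are the fibres of a module $\mathcal V$ over the disjoint union $Y$ of the $Y(M)$. Restriction of characters to $M$ has finite kernel on $Y(M)$, so $Y$ is finite over $\operatorname{Spec}R$ by (B3). Since $\Phi$ has level $J$, it defines an additive function on $B_J$-modules. Lemma 1(b) gives $b\in B_J$ with the required traces on $Y$.

Averaging over $Y(G)$ lets us replace $b$ by its component of degree $\lambda\bmod\deg N$. Lift this component to $\phi\in e_J\mathcal H^\natural e_J$ of degree $\lambda$. Since $X(M)=X(G)Y(M)$, homogeneity gives equality on the whole families. ∎

**Lemma 4.** *If $\phi\in\mathcal H^\natural$ is homogeneous and maps into $[\mathcal B,\mathcal B]$, then $\phi=0$ in $\mathcal C(G)$.*

*Proof.* By (N1), each homogeneous component of $\tilde{\mathcal H}/(N_0-1)\tilde{\mathcal H}$ maps isomorphically onto the corresponding component of $\mathcal B$. So $\phi$ is a sum of terms
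$$(x-1)\phi'\quad(x\in N_0,\ \phi'\in\mathcal H^\natural),\qquad [a,b]\quad(a\in\mathcal Ht^k,\ b\in\mathcal Ht^{1-k}).$$
Terms of the first kind vanish in $\mathcal C(G)$, since $z^{-1}\phi'z=(tzt^{-1}z^{-1})\phi'$ for $z\in Z$.

For $f\in\mathcal H$ and small $J$, we have $tf=(te_J)f\equiv f(te_J)=ft$ in $\mathcal C(G)$. So conjugation by $t$, and hence by all of $\tilde G$, is trivial on $\mathcal C(G)$. This kills $[a,b]=\int a(x)(xb-bx)\,dx$. ∎

## 4. Constant terms and slopes

### 4.1. Constant terms

Fix Haar measures on $G$ and its Levi subgroups. Write $G=KP$ with $K$ compact open and $dg=dk\,du\,dm$. Define $c_P\phi\in\mathcal C(M)$ as the class of
$$m\longmapsto\delta_P(m)^{-1/2}\int_K\int_U\phi^k(um)\,du\,dk,\qquad m\in M^\natural.$$
This is the integral of a $\mathcal C(M)$-valued density on $G/P$. So it is independent of $K$ and defines a map $c_P:\mathcal C(G)\to\mathcal C(M)$. A superscript will indicate the ambient group when it is not $G$.

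When $i_P\Sigma$ is realized on $K$, the element $\phi$ acts with kernel
$$\iint(k^{-1}\phi k')(um)\,\delta_P(m)^{-1/2}\,\Sigma(m)\,du\,dm.$$
Integrating over the diagonal gives van Dijk's formula [vD]:
$$\Phi_\phi(i_P\Sigma)=\Phi_{c_P\phi}(\Sigma).\tag{1}$$
In particular, every $\Phi_\phi$ is good.

### 4.2. Slopes

**Lemma 5.** *For $\gamma\in G^\natural$, there is a unique rational $F$-cocharacter $\nu_\gamma$ of $G_{\rm ad}$ with the following property: on its weight-$r$ space in $\mathfrak g$, the operator $\operatorname{Ad}\gamma$ acts with eigenvalues of valuation $r$.*

*If $\nu_\gamma=0$, then $\gamma$ normalizes arbitrarily small compact open subgroups. Moreover, for any compact open $J$, a positive power of $\gamma$ lies in $J\mathbb C^\times N$.*

*Proof.* Write $\gamma^n\in\mathbb C^\times g\zeta$ with $g\in G$. A power of $g$ has a Jordan decomposition $su$ over $F$ such that the Zariski closure $T$ of $\langle s\rangle$ is a torus. (In positive characteristic we can take $u=1$.) The elements $\eta(\varpi)$, for $F$-cocharacters $\eta$ of $T$, form a cocompact subgroup of $T(F)$, and $u$ lies in a compact subgroup. So a further power satisfies
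$$g^j=\eta(\varpi)k,\qquad k\in J\text{ commuting with }\eta.$$
The operators $\operatorname{Ad}\eta(\varpi)$, $\operatorname{Ad}k$ and $\operatorname{Ad}\zeta$ commute, and the last two have unit eigenvalues. Thus $\nu_\gamma=\eta/nj$ has the required property. It is unique because $G_{\rm ad}$ acts faithfully on $\mathfrak g$.

If $\nu_\gamma=0$, then $\eta$ is central, and (N2) gives the last assertion. Also, $\operatorname{Ad}\gamma$ then stabilizes a lattice $\Lambda\subset\mathfrak g$. In an analytic chart at the identity, the sets $\varpi^i\Lambda$ are subgroups normalized by $\gamma$ for all large $i$. ∎

For $\nu=\nu_\gamma$, let $P_\nu=L_\nu U_\nu$ be the associated parabolic. It is proper unless $\nu=0$. By uniqueness, $\gamma$ fixes $\nu$, and so does all of $L_\nu^\natural=L_\nu\gamma$. Valuations of eigenvalues are locally constant, so
$$\Omega_\nu=\{\gamma\in G^\natural:\nu_\gamma=\nu\}$$
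is open and closed in $L_\nu^\natural$. It is also $L_\nu$-invariant. For $M^\natural\subset L_\nu^\natural$ and $h\in\mathcal C(M)$, write $h|_\nu$ for the product of $h$ with the characteristic function of $\Omega_\nu$.

**Lemma 6.**

(a) *If $\phi$ is supported in $\Omega_0$, its image in $\mathcal B$ is a linear combination of idempotents.*

(b) *If $h\in\mathcal C(M)$ and $h=h|_0$, then $\psi\mapsto\Phi_h(\psi\Sigma)$ is invariant under $Y(M)^\circ$.*

*Proof.* (a) After cutting up its support, assume that $\phi$ is supported in $J_0\gamma_0\subset\Omega_0$, where $\gamma_0$ normalizes $J_0\subset\ker\omega$. Taking normal cores gives arbitrarily small open subgroups $J\subset J_0$ normalized by both $J_0$ and $\gamma_0$. So $\phi$ is a combination of elements $v=\gamma e_J$, with $\gamma\in\Omega_0$ normalizing $J$.

By Lemma 5, $v^{j+1}=cv$ in $\mathcal B$ for some $j\geq1$ and $c\ne0$. This polynomial has simple roots, so $v$ is a combination of idempotents.

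(b) If $m\in M^\natural\cap\Omega_0$, then some $m^j$ lies in $(J\cap M)\mathbb C^\times N$. Hence $\psi(m)^j=1$ on $Y(M)$, and so $\psi(m)=1$ on $Y(M)^\circ$. ∎

### 4.3. Descent

For a parabolic $P=MU$, let $\mu$ be the cocharacter of $G_{\rm ad}$ with weight $0$ on the simple roots in $M$ and weight $1$ on the other simple roots. It is canonically attached to $(P,M)$, so it is defined over $F$ and fixed by $M^\natural$.

Suppose that $\Omega_\nu$ meets $M^\natural$, and put $L=L_\nu$. The proof of Lemma 5 can be run inside $M$, so $\nu$ comes from a rational cocharacter of $M$. Thus $M\cap P_\nu$ and $P\cap L$ are parabolics of $M$ and $L$, with the common Levi subspace $M^\natural\cap L^\natural$.

For $m$ in this subspace and $u\in U\cap L$, conjugation by $\mu$ contracts $um$ to $m$. Hence $um\in\Omega_\nu$ if and only if $m\in\Omega_\nu$. This gives
$$c^L_{P\cap L}(h|_\nu)=(c^L_{P\cap L}h)|_\nu,\qquad h\in\mathcal C(L).\tag{2}$$

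Put $D_\nu\phi=(c_{P_\nu}\phi)|_\nu$.

**Proposition 7.**

(a) *As $\nu$ runs over representatives of conjugacy classes, the sets $G\cdot\Omega_\nu$ of conjugates form an open partition of $G^\natural$, and*
$$\bigoplus_\nu D_\nu:\mathcal C(G)\xrightarrow{\ \sim\ }\bigoplus_\nu\mathcal C(L_\nu)|_\nu.$$

(b) *If $M^\natural$ meets $\Omega_\nu$ and is contained in $L^\natural=L_\nu^\natural$, then*
$$(c_P\phi)|_\nu=c^L_{P\cap L}(D_\nu\phi).$$

*Proof.* The conjugation map $G\times^L\Omega_\nu\to G^\natural$ is injective, by uniqueness in Lemma 5. It is a submersion, because $1-\operatorname{Ad}m$ is invertible on $\mathfrak g/\mathfrak l$ for $m\in\Omega_\nu$. So it is an open embedding, which gives the partition.

It follows that $C_c^\infty(G\cdot\Omega_\nu)$ is compactly induced from the $L$-module $C_c^\infty(\Omega_\nu)$. Both groups are unimodular. By Frobenius reciprocity for compact induction [BZ, 2.29], the map
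$$D'_\nu\phi=\int_{G/L}[\phi^g|_{\Omega_\nu}]\,dg$$
identifies the $G$-coinvariants of the first space with the $L$-coinvariants of the second. This proves (a) with $D'_\nu$ in place of $D_\nu$.

Now take $P$ as in (b), take $m\in M^\natural\cap\Omega_\nu$, and put $U_L=U\cap L$. Filter $U$ by the weights of $\mu$. This is a central filtration, whose quotients are vector spaces on which $m$ acts linearly. Each quotient splits into its $\nu$-weight-zero part, which comes from $U_L$, and a part on which $1-m$ is invertible.

In these coordinates, the conjugation map $U\times^{U_L}U_Lm\to Um$ is triangular, with diagonal blocks $1$ and $1-m$. It is therefore bijective, with Jacobian $|\det(1-\operatorname{Ad}m\mid\mathfrak u/\mathfrak u_L)|$.

An eigenvalue $a$ of valuation $r\ne0$ satisfies $|1-a|\,|a|^{-1/2}=q^{|r|/2}$. Also, the roots of $M$ vanish on $\nu$. So the Jacobian times $\delta_P(m)^{-1/2}$ equals
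$$a_\nu=q^{\frac14\sum_\alpha|\langle\alpha,\nu\rangle|},$$
where $\alpha$ runs over all absolute roots of $G$. This number does not depend on $P$. We obtain
$$(c_P\phi)|_\nu=a_\nu\int_K\int_{U/U_L}E(kv)\,dv\,dk,\qquad
E(g)=\Big[m\mapsto 1_{\Omega_\nu}(m)\int_{U_L}\phi^g(um)\,du\Big].$$
Here $E$ is a compactly supported $\mathcal C(M)$-valued density on $G/(P\cap L)$, and the double integral is its total integral. Integrating instead over $L/(P\cap L)$ and then over $G/L$ gives
$$(c_P\phi)|_\nu=a_\nu\,c^L_{P\cap L}(D'_\nu\phi).$$
For $P=P_\nu$, this says $D_\nu=a_\nu D'_\nu$. Both assertions follow. ∎

**Corollary 8.** *Let $h\in\mathcal C(M)$. Suppose that $(c^M_{M\cap P_\nu}h)|_\nu=0$ for every $\nu\ne0$ such that $\Omega_\nu$ meets $M^\natural$. Then $h=h|_0$.*

*Proof.* Apply Proposition 7(a) to $M^\natural$. The cocharacter attached there to $m$ is the image $\bar\nu$ of $\nu_m$ in $M_{\rm ad}$, and its parabolic is $M\cap P_{\nu_m}$. The fibre over $\bar\nu$ is the disjoint union of the relatively open sets $\Omega_\nu\cap M^\natural$ with $\nu\mapsto\bar\nu$. So the hypothesis kills every component of $h$ except $h|_0$. ∎

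## 5. Proof of the theorem

We prove four statements together, by induction on $\dim G$.

- **(D)** If $\Phi_\phi=0$, then $\phi=0$ in $\mathcal C(G)$.
- **(F)** For every $J$, there is a finite set of families such that a homogeneous form of level $J$ vanishing on them is zero.
- **(I)** If $P$ and $P'$ have the same $M^\natural$, then $c_P=c_{P'}$.
- **(PW)** Every good form is some $\Phi_\phi$.

Assume them for all proper Levi subspaces. If there are none, the same arguments apply with nothing to assume.

We will use that if $\Phi$ has level $J$, then $\Phi\circ i_P$ has level $J_M=M\cap\bigcap_{k\in K}kJk^{-1}$.

Call $\phi$ *cuspidal* if $\Phi_\phi\circ i_P=0$ for all $P\ne G$. Then $c_P\phi=0$ for these $P$, by (1) and (D) for $M$. Corollary 8 gives
$$\phi\text{ cuspidal}\quad\Longrightarrow\quad\phi=\phi|_0\text{ in }\mathcal C(G).\tag{3}$$

### Proof of (D)

Suppose that $\Phi_\phi=0$. Twisting by $X(G)$ shows that each homogeneous component of $\phi$ also has zero traces. So assume that $\phi$ is homogeneous and, by (3), supported in $\Omega_0$.

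By Lemma 6(a), the image of $\phi$ in some $B_J$ is a combination of idempotents. It has trace zero on every simple module. Apply Lemma 1(a) and then Lemma 4. ∎

### Proof of (F)

Let $\mathcal S$ be the set of isomorphism classes of $G$-irreducible representations trivial on $N$. By (B2), the trace of a fixed idempotent of $\mathcal B$ is a bounded nonnegative integer on $\mathcal S$. So (3) and Lemma 6(a) show that the trace of a cuspidal function takes only finitely many values on $\mathcal S$.

Let $\phi\in e_J\mathcal H^\natural e_J$ be cuspidal, and let $z\in\mathfrak Z_J$. Then $z\phi$ is cuspidal by (B3), and
$$\Phi_{z\phi}(\Pi)=z(\Pi)\Phi_\phi(\Pi),\qquad\Pi\in\mathcal S.$$
Thus $z$ takes finitely many values on the subset of $\mathcal S$ where $\Phi_\phi\ne0$. Since $\mathfrak Z_J$ is finitely generated, this subset involves finitely many cuspidal supports. It is finite by (B1), as a given $G$-module has at most $n$ extensions in $\mathcal S$.

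The cuspidal elements of $e_J\mathcal H^\natural e_J$ form a finite $\mathfrak Z_J$-module, by (B2). So their traces all vanish on $\mathcal S$ outside a single finite subset $\mathcal E$.

For one $P$ in each conjugacy class of proper parabolics, apply (F) to $M$ at level $J_M$, and induce the resulting families. This gives a finite set $\mathcal Y$ of families. If $\phi\in e_J\mathcal H^\natural e_J$ and $\Phi_\phi$ vanishes on $\mathcal Y$, then every $X(M)$-homogeneous component of $\Phi_\phi\circ i_P$ vanishes. So $\phi$ is cuspidal.

Now let $\Phi$ be homogeneous of level $J$ and zero on $\mathcal Y$ and on $\mathcal E$. Take $\Pi\in\mathcal S\smallsetminus\mathcal E$. The form $\Phi$ is rigid on $\mathcal Y$, being zero there, and it is rigid on the family $X(G)\Pi$. Proposition 3 gives $\phi\in e_J\mathcal H^\natural e_J$ matching $\Phi$ on these families. This $\phi$ is cuspidal, so $\Phi(\Pi)=\Phi_\phi(\Pi)=0$.

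Thus $\Phi$ vanishes on $\mathcal S$, and hence everywhere by (N3). The set $\mathcal Y$, together with the families through $\mathcal E$, satisfies (F). ∎

### Proof of (I)

Constant terms are transitive, by (1), (D) and induction in stages. Let $P=MU$ and $P'=MU'$ be proper, and put $h=c_P\phi-c_{P'}\phi$.

Suppose that $\nu\ne0$ and that $\Omega_\nu$ meets $M^\natural$. Put $L=L_\nu$ and $Q=M\cap P_\nu$. Proposition 7(b) and (I) for $L$ give
$$(c^M_Qh)|_\nu=\big(c^L_{QU\cap L}-c^L_{QU'\cap L}\big)D_\nu\phi=0.$$
So $h=h|_0$, by Corollary 8. Fix an $M$-irreducible $\Sigma$. By Lemma 6(b), the function
$$d_\phi(\psi)=\Phi_\phi(i_P(\psi\Sigma))-\Phi_\phi(i_{P'}(\psi\Sigma))=\Phi_h(\psi\Sigma)$$
is constant on $Y(M)^\circ$.

Since $\phi$ is arbitrary, the same holds for $d_{z\phi}(\psi)=z(\psi)d_\phi(\psi)$, where $z\in\mathfrak Z$ and $z(\psi)$ is the scalar from (B3). The group $Y(M)^\circ$ contains the characters $\delta_P^s$, $s\in\mathbb C$. So (B3) provides a $z$ that is nonconstant on it. This forces $\Phi_h(\Sigma)=0$. Therefore $h=0$, by (D) for $M$. ∎

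By Jacobson's density theorem, any form agrees with some $\Phi_\phi$ on a given finite set of representations. So (I) and (1) imply that, for every form $\Phi$, the form $\Phi\circ i_P$ depends only on $M^\natural$.

### Proof of (PW)

Let $\Phi$ be good. For proper $P$, the form $\Phi\circ i_P$ is good. By induction it equals $\Phi_{h_M}$ for a unique $h_M\in\mathcal C(M)$, which depends only on $M^\natural$. By uniqueness, the $h_M$ are compatible with conjugation and with constant terms.

*Reduction to a rigid form.* There are finitely many conjugacy classes of parabolics, and each $h_M$ has a compactly supported representative. So $h_{L_\nu}|_\nu$ is nonzero for only finitely many conjugacy classes of $\nu\ne0$. By Proposition 7(a), we can subtract some $\Phi_\phi$ from $\Phi$ to arrange that
$$h_{L_\nu}|_\nu=0\qquad\text{for all }\nu\ne0.$$

Let $P$ be proper, let $\nu\ne0$ be such that $\Omega_\nu$ meets $M^\natural$, and put $L=L_\nu$. By (2),
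$$(c^M_{M\cap P_\nu}h_M)|_\nu=h_{M\cap L}|_\nu=c^L_{P\cap L}(h_L|_\nu)=0.$$
Corollary 8 gives $h_M=h_M|_0$. By Lemma 6(b), $\Phi$ is now rigid on every family.

*The rigid case.* Regularity on $X(G)$ gives expansions
$$\Phi(\chi\Pi)=\sum_{\lambda\in\Gamma}\chi(\lambda)\,\Phi^{\lambda}(\Pi),$$
finite for each $\Pi$. Each $\Phi^\lambda$ is a homogeneous form of degree $\lambda$, has the same level $J$ as $\Phi$, and is rigid on every family.

Take the finite set of families given by (F). Since $\Phi$ is regular on them, all but finitely many $\Phi^\lambda$ vanish on them, and are therefore zero. For each remaining $\lambda$, the proof of Proposition 3 gives $\phi_\lambda\in e_J\mathcal H^\natural e_J$ of degree $\lambda$ that matches $\Phi^\lambda$ on these families. By (F), $\Phi_{\phi_\lambda}=\Phi^\lambda$.

Hence $\Phi=\Phi_{\sum_\lambda\phi_\lambda}$. This completes the induction, and (D) and (PW) together are the theorem. ∎
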